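\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
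\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Formal extension algebras of Verma modules]{All blocks of category $\OO$ with a formal extension algebra of Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extension algebra of the Verma modules in a block of category $\OO$ carries an $A_\infty$-structure. This paper determines all the blocks, regular or singular, for which that structure is formal. Formality turns out to be equivalent to the Koszulity of the regular exact Borel subalgebra of the block, and to the validity of the Gabber--Joseph formula for extensions between Verma modules. For a regular block, these conditions hold exactly when every irreducible factor of the integral Weyl group has type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$. The equivalence rests on a graded refinement of Conde's formula for the Cartan matrix of a regular exact Borel subalgebra. We also solve the formality problem for the principal block of every parabolic category $\OO$.
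\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Verma modules are the building blocks of the Bernstein--Gelfand--Gelfand category $\OO$ of a complex semisimple Lie algebra. The homomorphisms between them are well understood (\cite[Chapters 4, 5]{Hum}), but their higher extensions are not. Gabber and Joseph suggested that, in a regular block, the dimensions of the extension groups are the coefficients of the Kazhdan--Lusztig $R$-polynomials, up to sign (\cite{GJ}; see also \cite{Car}). Boe refuted this by finding $R$-polynomials whose coefficients do not alternate in sign (\cite{Boe}). The formula is nevertheless correct in rank two, and Ko and Mazorchuk proved it in type $A_3$ (\cite{KM}).

Taken together, the extension groups between the Verma modules of a block form an algebra $E$, which has an $A_\infty$-structure. The block can be rebuilt from this structure (\cite{KKO}). One says that $E$ is \emph{formal} if the higher multiplications can be chosen to vanish. Klamt and Stroppel raised the question of formality in their study of the parabolic Verma modules for $\mathfrak{gl}_m\oplus\mathfrak{gl}_n\subseteq\mathfrak{gl}_{m+n}$ (\cite{KS}). They proved formality for $n=1$ and computed a model with a nonzero triple product for $n=2$. Nonformality in this family was later observed by Mak and Smith (\cite[Appendix]{MS}), and the multiplication in $E$ has been studied in \cite{DM,ES}.

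A block of $\OO$ is the module category of a quasihereditary algebra, so the theory of exact Borel subalgebras, initiated in \cite{Koe}, applies to it. We shall build on the following result.

\begin{customthm}{R}[\cite{KKO,BKK,Con}]
\label{thm:r}
Let $A$ be a quasihereditary algebra over $\C$.
\begin{enumerate}
\item Some quasihereditary algebra equivalent to $A$ contains a basic regular exact Borel subalgebra $B$.
\item The Cartan matrix of $B$ can be computed from the decomposition numbers of the standard and costandard $A$-modules, together with the dimensions of the spaces of homomorphisms between standard modules.
\end{enumerate}
\end{customthm}

Part (2) is due to Conde. By \cite{KuM}, the algebra $B$ is unique up to isomorphism, and we call it the \emph{regular exact Borel subalgebra} of the block. To our knowledge, the questions below have been answered only in the special cases mentioned so far.

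\begin{description}
\item[(A) Meaning of formality] \emph{How is the formality of $E$ related to the algebra $B$, and to the failure of the Gabber--Joseph formula?}
\item[(B) Classification] \emph{For which blocks of $\OO$ is $E$ formal? For which blocks is the Gabber--Joseph formula correct?}
\item[(C) The parabolic case] \emph{For which parabolic subalgebras is the extension algebra of the parabolic Verma modules in the principal block formal?}
\end{description}

We settle all three questions, without computing a single higher multiplication. The idea comes from \cite{Con}: an alternating sum of numerical invariants of $A$ is identified with a matrix of multiplicities over $B$, in which no cancellation can occur. The algebra $E$ has a second grading, the \emph{defect}, and the Gabber--Joseph formula says that all extensions have defect zero. The defect is not preserved by higher multiplications. If $E$ is formal, however, then $B$ is Koszul and inherits the defect grading, and Conde's formula holds in graded form. Its input is concentrated in defect zero. Hence the same is true of $B$, and then of $E$.

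Some notation is needed to state the results. The \emph{type} of a block is the pair $(W,K)$, where $(W,S)$ is the integral Weyl group and $K\subseteq S$ consists of the simple reflections which do not fix the dominant weight of the block. The regular blocks are those with $K=S$. For Verma modules $\Delta_\mu$ and $\Delta_\nu$ in the block, let $r(\mu,\nu)$ be the corresponding (parabolic) $R$-polynomial and let $\ell(\mu,\nu)$ be the difference of the lengths; see §\ref{subsec:blocks}. The \emph{Gabber--Joseph formula} is the identity
\begin{equation}
\label{eq:gj}
r(\mu,\nu)=\sum_{i\geq 0}(-1)^i\dim\Ext^i_{\OO}(\Delta_\nu,\Delta_\mu)\,q^{\ell(\mu,\nu)-i}.
\end{equation}
In a regular block this is the formula of \cite{GJ}, since $R$-polynomials are palindromic up to sign.

\begin{customthm}{A}[Part of Theorem \ref{thm:equivalence}]
\label{thm:a}
For any block of $\OO$, the following conditions are equivalent:
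\begin{enumerate}
\item the extension algebra of the Verma modules is formal;
\item the regular exact Borel subalgebra is Koszul;
\item the formula \eqref{eq:gj} holds for all Verma modules in the block.
\end{enumerate}
\end{customthm}

This answers (A) and merges the two questions in (B). In types $A_n$ and $B_n$, we number the simple reflections $1,\dots,n$ along the Coxeter diagram, with the double bond joining $n-1$ and $n$.

\begin{customthm}{B}[Theorem \ref{thm:classification}]
\label{thm:b}
A block satisfies the conditions in Theorem \ref{thm:a} if and only if every irreducible component $(W,K)$ of its type is in the following list:
\begin{enumerate}
\item $K=\emptyset$, or $W$ has rank at most two;
\item $W$ has type $A_n$ and $K$ is $\{1\}$, $\{n\}$, $\{1,2\}$ or $\{n-1,n\}$;
\item $W$ has type $B_n$ and $K=\{1\}$;
\item $W$ has type $A_3$ and $K=S$.
\end{enumerate}
\end{customthm}

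In particular, the principal block of a simple Lie algebra has a formal extension algebra, and satisfies the Gabber--Joseph formula, precisely in types $A_1$, $A_2$, $A_3$, $B_2$ and $G_2$. Our counterexamples in the regular blocks of types $A_4$ and $B_3$ have $R$-polynomials with alternating signs, so Boe's test does not detect them. The answer to (C) follows by Koszul duality.

\begin{customthm}{C}[Theorem \ref{thm:parabolic}]
\label{thm:c}
Let $\mathfrak p$ be a standard parabolic subalgebra of a complex semisimple Lie algebra with Weyl group $W$. Let $K$ be the set of simple reflections outside the Weyl group of its Levi factor. The extension algebra of the parabolic Verma modules in the principal block of $\OO^{\mathfrak p}$ is formal if and only if every irreducible component of $(W,K)$ is in the list of Theorem \ref{thm:b}.
\end{customthm}

The paper is organised as follows. Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:cartan} contains the graded version of Conde's formula and the proof of Theorem \ref{thm:a}. Theorem \ref{thm:b} is proved in Section \ref{sec:classification}, by studying a small number of open Richardson varieties. Section \ref{sec:parabolic} deals with parabolic category $\OO$.

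\subsection{Notation and conventions}
We work over $\C$. The simple, projective indecomposable, injective indecomposable, standard and costandard modules over a quasihereditary algebra with indexing poset $\Phi$ are written $L_\mu$, $P_\mu$, $Q_\mu$, $\Delta_\mu$ and $\nabla_\mu$, for $\mu\in\Phi$. A superscript indicates the algebra when necessary. We put $\LL=\C^{\Phi}$ and write $\one$ for the identity matrix. A basic algebra is called Koszul if it admits a Koszul grading. The cohomology of a variety is taken with complex coefficients, and $\gr_w$ denotes the part of weight $w$ for Deligne's weight filtration.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Extension algebras and formality}
Let $A$ be a quasihereditary algebra. Put
\[
E^i(\mu,\nu)=\Ext^i_A(\Delta_\nu,\Delta_\mu),\qquad E=\bigoplus_{i,\mu,\nu}E^i(\mu,\nu).
\]
The algebra $E$ is the cohomology of the dg endomorphism algebra of a projective resolution of $\bigoplus_\mu\Delta_\mu$. Homotopy transfer turns $E$ into a strictly unital $A_\infty$-algebra over $\LL$, called a \emph{minimal model}. Its operation $m_n$ has degree $2-n$, with $m_1=0$ and $m_2$ the Yoneda product. A minimal model is unique up to $A_\infty$-isomorphism, and a morphism of dg algebras over $\LL$ induces a strictly unital $A_\infty$-morphism between minimal models (\cite{Kel01,LH}). If $A$ and its standard modules are graded, the $m_n$ can be chosen to preserve the internal degree.

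\begin{defi}
The algebra $E$ is \emph{formal} if it has a minimal model with $m_n=0$ for every $n\geq3$.
\end{defi}

\subsection{Regular exact Borel subalgebras}
Let $R$ be a quasihereditary algebra. A subalgebra $B$ is an \emph{exact Borel subalgebra} if it is quasihereditary for the same poset with simple standard modules, the functor $R\otimes_B-$ is exact, and $R\otimes_BL^B_\mu\cong\Delta^R_\mu$ for every $\mu$. It is \emph{regular} if the induced maps
\[
\Ext^i_B(L^B_\nu,L^B_\mu)\longrightarrow\Ext^i_R(\Delta^R_\nu,\Delta^R_\mu)
\]
are bijective for every $i\geq1$. For $B$ as in Theorem \ref{thm:r}, the Yoneda algebra of the simple $B$-modules is therefore the subalgebra
\[
E_+=\LL\oplus E^{>0}\subseteq E.
\]

It is convenient to put part (2) of Theorem \ref{thm:r} in closed form. Consider the matrices $D^\Delta=([\Delta_\mu:L_\nu])$, $D^\nabla=([\nabla_\mu:L_\nu])$ and
\[
H=\big(\dim E^0(\mu,\nu)\big),\qquad X=\Big(\sum_i(-1)^i\dim E^i(\mu,\nu)\Big).
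\]
The recursion of \cite{Con} defines a matrix $V$ through $D^\Delta V=\one+(H-\one)D^\nabla V$, and \cite[Theorem C]{Con} states that $([Q^B_\mu:L^B_\nu])=D^\nabla V$. Standard and costandard modules give dual bases for the Euler form, so $D^\Delta=XD^\nabla$. Consequently,
\begin{equation}
\label{eq:conde}
\big([Q^B_\mu:L^B_\nu]\big)=(\one+X-H)^{-1}.
\end{equation}

\subsection{Blocks of $\OO$ and Richardson varieties}
\label{subsec:blocks}
By a theorem of Soergel (\cite{Soe}), a block of $\OO$ and its Verma modules depend only on the type $(W,K)$, up to equivalence. Let $A$ be the basic algebra of the block.

Choose any simply connected semisimple group $G$ with Weyl group $(W,S)$. Fix a maximal torus $T$, opposite maximal unipotent subgroups $N^\pm$, and a dominant weight $\lambda$ whose stabiliser is generated by $S\setminus K$. We label the Verma modules by $\Phi=W\lambda$, so that $\Delta_\lambda$ is the projective one. Let $\ell(\mu)$ be the least length of an element $w$ with $\mu=w\lambda$, and put $\ell(\mu,\nu)=\ell(\nu)-\ell(\mu)$.

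Let $p_\mu$ be the line of weight $\mu\in\Phi$ in the simple $G$-module of highest weight $\lambda$. The orbit $Gp_\lambda$ is a flag variety. The \emph{open Richardson variety}
\[
Z(\mu,\nu)=N^-p_\mu\cap N^+p_\nu
\]
is either empty, or smooth and affine of dimension $\ell(\mu,\nu)$.

For a variety $Z$ whose cohomology has even weights, put
\[
[Z]=\sum_{k,p}(-1)^k\dim\gr_{2p}H^k_c(Z)\,q^p.
\]
This polynomial is additive over stratifications and multiplicative over products. The polynomials $r(\mu,\nu)=[Z(\mu,\nu)]$ are Deodhar's parabolic $R$-polynomials (\cite{Deo}). They satisfy $r(\mu,\lambda)=\delta_{\mu\lambda}$ and, for $s\in S$ with $\langle\nu,\alpha_s^\vee\rangle<0$,
\begin{equation}
\label{eq:recursion}
r(\mu,\nu)=\begin{cases}
r(s\mu,s\nu)&\text{if }\langle\mu,\alpha_s^\vee\rangle<0,\\
q\,r(\mu,s\nu)&\text{if }\langle\mu,\alpha_s^\vee\rangle=0,\\
(q-1)\,r(\mu,s\nu)+q\,r(s\mu,s\nu)&\text{if }\langle\mu,\alpha_s^\vee\rangle>0.
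\end{cases}
\end{equation}

The algebra $A$ has a Koszul grading. The Verma modules, graded with top in degree zero, have linear projective resolutions, and
\begin{equation}
\label{eq:kl}
\sum_k[\Delta_\mu:L_\nu\langle k\rangle]\,v^k=v^{\ell(\mu,\nu)}P_{\mu,\nu}(v^{-2}),
\end{equation}
where $P_{\mu,\nu}$ is a Kazhdan--Lusztig polynomial of $W$ (\cite[§3.11]{BGS}, \cite{ADL}). Say that an extension has \emph{internal degree} $d$ if it is represented by a map which raises degrees by $d$. By \eqref{eq:kl}, the internal degrees occurring in $E^i(\mu,\nu)$ have the parity of $\ell(\mu,\nu)$.

\begin{defi}
An element of $E^i(\mu,\nu)$ has \emph{defect} $j$ if its internal degree is $\ell(\mu,\nu)-2i-2j$. The space of such elements is denoted by $E^{i,j}(\mu,\nu)$.
\end{defi}

The defect is additive under Yoneda products. The next theorem is a combination of known results.

\begin{thm}[\cite{BGS,RSW,ES}]
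\label{thm:dictionary}
For all $i$ and $j$,
\[
\dim E^{i,j}(\mu,\nu)=\dim\gr_{2i+2j}H^{i+2j}\big(Z(\mu,\nu)\big),
\]
and the cohomology of $Z(\mu,\nu)$ has no odd weights.
\end{thm}

\begin{proof}
We explain how to pass from the references to this normalisation. Write $\ell=\ell(\mu,\nu)$. By \cite[§§3.5, 3.11, 4.4, 4.5]{BGS}, the Koszul dual of $A$ governs the perverse sheaves on $Gp_\lambda$ which are constructible along the Schubert cells, and its grading is given by weights. Koszul duality matches $\Delta_\mu$ with the standard sheaf $\mathcal M_\mu$ of the cell $N^+p_\mu$, normalised to have weight zero on that cell. It identifies the part of $E^i(\mu,\nu)$ of internal degree $d$ with the part of $\Ext^{i+d}(\mathcal M_\mu,\mathcal M_\nu)$ of weight $d$. Moreover,
\begin{equation}
\label{eq:sheaves}
\Ext^n(\mathcal M_\mu,\mathcal M_\nu)\cong H^{\ell+n}_c\big(Z(\mu,\nu)\big)(\ell/2).
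\end{equation}
For full flag varieties this is \cite[Proposition 4.2.1]{RSW} (see also \cite{GL}), and the general case is in \cite{ES}. Taking $d=\ell-2i-2j$, we obtain $\gr_{2\ell-2i-2j}H_c^{2\ell-i-2j}(Z(\mu,\nu))$. Now apply Poincar\'e duality. Odd weights are excluded by the parity of $d$.
\end{proof}

The weights in $H^k$ are at most $2k$, so the defect is never negative. Theorem \ref{thm:dictionary} also gives
\begin{equation}
\label{eq:euler}
r(\mu,\nu)=\sum_{i,j}(-1)^i\dim E^{i,j}(\mu,\nu)\,q^{\ell(\mu,\nu)-i-j}.
\end{equation}

\begin{defi}
A smooth variety is \emph{diagonal} if $H^k$ is pure of weight $2k$ for every $k$. A block, or its type $(W,K)$, is \emph{diagonal} if all of $E$ has defect zero. By Theorem \ref{thm:dictionary}, this means that every $Z(\mu,\nu)$ is diagonal.
\end{defi}

\section{How formality relates to the Cartan matrix of the Borel subalgebra}
\label{sec:cartan}

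\subsection{A graded version of Conde's formula}
In this subsection $A$ is any quasihereditary algebra and $B$ is as in Theorem \ref{thm:r}. The first proposition combines regularity with Keller's criterion for Koszulity (\cite{Kel02}). The truncation step in its proof is also used in \cite{KKO,RR}.

\begin{prop}
\label{prop:koszul}
If $E$ is formal, then $B$ is Koszul.
\end{prop}

\begin{proof}
Let $R\supseteq B$ be equivalent to $A$, as in Theorem \ref{thm:r}, and put $L=\bigoplus_\mu L^B_\mu$. The functor $R\otimes_B-$ sends a projective resolution of $L$ to a projective resolution of $\bigoplus_\mu\Delta^R_\mu$. It therefore induces a strictly unital $A_\infty$-morphism $f$ from a minimal model of $\Ext^*_B(L,L)$ to the minimal model of $E$ without higher multiplications.

The component $f_n$ has degree $1-n$, so it sends $n$ arguments of positive degree to an element of positive degree. For $n\geq2$, it vanishes as soon as one argument lies in $\LL$. Thus $f$ takes values in $E_+$. By regularity, $f_1$ is a bijection onto $E_+$. It follows that $\RHom_B(L,L)$ is quasi-isomorphic to $E_+$ with zero differential.

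The simple modules generate the bounded derived category of $B$. Hence $\RHom_B(L,-)$ embeds this category fully faithfully into the derived category of the dg algebra $E_+$. The embedding sends $Q=\bigoplus_\mu Q^B_\mu$ to $\LL$, so
\[
\Ext^n_B(Q,Q)\cong\bigoplus_{a-b=n}\Ext^{a,b}_{E_+}(\LL,\LL).
\]
Here $a$ is the homological degree and $b$ is the degree coming from the grading of $E_+$. The left-hand side vanishes for $n\neq0$. Therefore $E_+$ is a Koszul algebra, and its Koszul dual is the endomorphism algebra of $Q$. Since $B$ is basic, this is $B$ or its opposite, depending on conventions. So $B$ is Koszul.
\end{proof}

Suppose now that each $E^i(\mu,\nu)$ is decomposed as $\bigoplus_jE^{i,j}(\mu,\nu)$, in such a way that $E$ becomes a bigraded algebra. Define matrices
\[
H(z)=\Big(\sum_j\dim E^{0,j}(\mu,\nu)\,z^j\Big),\qquad
X(z)=\Big(\sum_{i,j}(-1)^i\dim E^{i,j}(\mu,\nu)\,z^j\Big).
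\]

\begin{prop}
\label{prop:gradedcartan}
Assume that $B$ is Koszul. Then the matrix
\[
C(z)=\big(\one+X(z)-H(z)\big)^{-1}
\]
has nonnegative coefficients, and the coefficient of $z^j$ in $C(z)_{\mu\nu}$ is at least $\dim E^{1,j}(\mu,\nu)$. In particular, if $X(z)-H(z)$ does not depend on $z$, then $E^{i,j}=0$ for every $i\geq1$ and $j\neq0$.
\end{prop}

\begin{proof}
The algebra $E_+$ is the Yoneda algebra of $B$, so it is Koszul for the grading by $i$. It is also bigraded. The minimal projective resolution of $\LL$ over $E_+$ may thus be chosen bigraded, with terms $E_+\otimes_{\LL}U_n$. By Koszulity, the $\LL$-bimodule $U_n$ is concentrated in first degree $n$. Moreover, $U_1\cong E^1$.

Let $U_n(z)$ be the matrix of graded dimensions of $U_n$, with $z$ recording the second degree. Take the Euler characteristic of the resolution, giving first degree $i$ the additional sign $(-1)^i$. The two signs attached to $U_n$ cancel, and we get
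\[
\big(\one+X(z)-H(z)\big)\sum_{n\geq0}U_n(z)=\one.
\]
Hence $C(z)=\sum_nU_n(z)$, which proves the first assertion. If $C(z)$ is constant, then $E^1$ is concentrated in second degree zero. The last assertion follows, because $E_+$ is generated by $E^1$ over $\LL$.
\end{proof}

\begin{rem}
The space $U_n$ is dual to the $n$th homogeneous component of $B$. So $C(z)$ is a graded Cartan matrix of $B$, and the case $z=1$ is Conde's formula \eqref{eq:conde}.
\end{rem}

\subsection{The input of the formula for a block of $\OO$}
We return to a block of $\OO$, with $E$ bigraded by degree and defect.

\begin{lem}
\label{lem:input}
The following hold:
\begin{enumerate}
\item $E^{0,j}=0$ for $j\neq0$, so that $H(z)=H$;
\item if $\mu\neq\nu$, then $H^*(Z(\mu,\nu))\cong H^*(\Gm)\otimes M$ for some graded space $M$, compatibly with weights;
\item $X(z)=\one$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=Z(\mu,\nu)$. If $Z$ is empty, then $E^i(\mu,\nu)=0$ for every $i$, so assume that it is not. Theorem \ref{thm:dictionary} gives $E^{0,0}(\mu,\nu)\neq0$. By Verma's theorem, $\dim\Hom(\Delta_\nu,\Delta_\mu)\leq1$ (\cite[§4.2]{Hum}). This proves (1).

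The homogeneous coordinates of weights $\mu$ and $\nu$ do not vanish on $Z$. Their quotient is a morphism $f:Z\to\Gm$ which is semi-invariant under $T$, of weight $\mu-\nu$. If $\mu\neq\nu$, choose a cocharacter $\gamma$ with $n=\langle\mu-\nu,\gamma\rangle>0$. The map
\[
\Gm\times f^{-1}(1)\longrightarrow Z,\qquad(t,x)\longmapsto\gamma(t)x,
\]
is the quotient by a free action of the group of $n$th roots of unity. This group acts on the first factor by translations, hence trivially on $H^*(\Gm)$. Thus (2) holds, with $M$ the space of invariants in $H^*(f^{-1}(1))$.

The generator of $H^1(\Gm)$ has weight two. Under Theorem \ref{thm:dictionary}, multiplication by it raises $i$ by one and preserves $j$. For $\mu\neq\nu$, the terms of $X(z)_{\mu\nu}$ therefore cancel in pairs. The diagonal entries are equal to one, and (3) follows.
\end{proof}

\begin{thm}
\label{thm:equivalence}
For any block of $\OO$, the following conditions are equivalent:
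\begin{enumerate}
\item $E$ is formal;
\item $B$ is Koszul;
\item the block is diagonal;
\item the formula \eqref{eq:gj} holds for all $\mu,\nu\in\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: This is Proposition \ref{prop:koszul}.

$(2)\Rightarrow(3)$: By Lemma \ref{lem:input}, the matrix $X(z)-H(z)=\one-H$ is constant. Proposition \ref{prop:gradedcartan} shows that $E^{>0}$ has defect zero, and $E^0$ has defect zero by Lemma \ref{lem:input}.

$(3)\Rightarrow(1)$: This is the classical argument that purity implies formality. Choose a minimal model which preserves internal degrees. The operation $m_n$ has degree $2-n$, so it raises the defect by $n-2$. It must then vanish for $n\geq3$.

$(3)\Rightarrow(4)$: Use \eqref{eq:euler}.

$(4)\Rightarrow(3)$: Equate \eqref{eq:gj} with \eqref{eq:euler} and replace $q$ by $-q^{-1}$. This gives
\[
\sum_{i,j}(-1)^j\dim E^{i,j}(\mu,\nu)\,q^{i+j}=\sum_{i,j}\dim E^{i,j}(\mu,\nu)\,q^{i}.
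\]
Evaluating at $q=1$, we see that only even defects occur. Differentiating at $q=1$, we then get $\sum_{i,j}j\dim E^{i,j}(\mu,\nu)=0$. Defects are nonnegative, so they all vanish.
\end{proof}

\begin{ex}
Take the type $(A_3,\{2\})$, with flag variety the Grassmannian of planes in $\C^4$. For the two extreme weights, $Z(\mu,\nu)\cong GL_2$. Its cohomology has one-dimensional components in degrees $0,1,3,4$, of weights $0,2,4,6$. Hence $E^{i,j}(\mu,\nu)$ is one-dimensional for $(i,j)=(0,0),(1,0),(1,1),(2,1)$. The two classes of defect one cancel in $X(z)$. If $B$ were Koszul, the first of them would give a nonconstant term in $C(z)=(2\cdot\one-H)^{-1}$, which is absurd.
\end{ex}

\section{Diagonal blocks}
\label{sec:classification}

By the K\"unneth formula, a product of nonempty smooth varieties is diagonal if and only if all its factors are. So $(W,K)$ is diagonal if and only if its irreducible components are. Tori and affine spaces are diagonal. A diagonal variety $Z$ of dimension $n$ satisfies
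\begin{equation}
\label{eq:betti}
[Z]=\sum_k(-1)^k\dim H^k(Z)\,q^{n-k}.
\end{equation}

\subsection{Reduction lemmas}
The facts in this subsection are standard in the geometry of Richardson and braid varieties. We include the short proofs.

\begin{lem}
\label{lem:levi}
Let $I\subseteq S$ and let $\kappa\in\Phi$ satisfy $\langle\kappa,\alpha_s^\vee\rangle\geq0$ for every $s\in I$. Put $K'=\{s\in I\mid s\kappa\neq\kappa\}$. If $(W,K)$ is diagonal, then so is $(W_I,K')$.
\end{lem}

\begin{proof}
Let $G_I$ be the standard Levi subgroup, and choose a dominant cocharacter $\gamma$ with centraliser $G_I$. The orbit $G_Ip_\kappa$ is a flag variety of type $(W_I,K')$. Let $\mu,\nu\in W_I\kappa$. The nonzero coordinates of a point of $N^+p_\nu$ have $\gamma$-weight at least $\langle\kappa,\gamma\rangle$. Those of a point of $N^-p_\mu$ have $\gamma$-weight at most $\langle\kappa,\gamma\rangle$. Thus $\gamma$ fixes every point of $Z(\mu,\nu)$. Passing to the limits of $\gamma(t)$ at $0$ and at $\infty$, we find
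\[
Z(\mu,\nu)=(N^-\cap G_I)p_\mu\cap(N^+\cap G_I)p_\nu.
\]
Every open Richardson variety of $G_Ip_\kappa$ is therefore one of $Gp_\lambda$.
\end{proof}

For $s\in S$, let $\varphi_s:SL_2\to G$ be the root homomorphism, and put
\[
b(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad b_s(z)=\varphi_s(b(z)).
\]
Given a word $\beta=s_1\cdots s_n$ in $S$, not necessarily reduced, define
\[
Y(\beta)=\{z\in\A^n\mid b_{s_1}(z_1)\cdots b_{s_n}(z_n)\in N^-TN^+\}.
\]
If $\lambda$ is regular and $\beta$ is a reduced word for $w$, then $Y(\beta)\cong Z(\lambda,w\lambda)$. Applying a braid relation to $\beta$ does not change $Y(\beta)$, up to isomorphism. Indeed, the matrices attached to two reduced words for the same element differ by an automorphism of affine space.

\begin{lem}
\label{lem:words}
The following hold:
\begin{enumerate}
\item if $s$ occurs exactly once in $\beta$, and $\beta'$ is obtained by deleting it, then $Y(\beta)\cong\Gm\times Y(\beta')$;
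\item the variety $Y(s^n)$ is diagonal for every $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write the product as $g=g_1b_s(z)g_2$, where $g_1$ and $g_2$ lie in the subgroup generated by the images of the other root homomorphisms. The principal minor of $g$ attached to the fundamental weight of $s$ equals $z$, so $z\neq0$ on $Y(\beta)$. For $z\neq0$,
\[
b(z)=\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}\begin{pmatrix}1&-z^{-1}\\0&1\end{pmatrix}.
\]
The outer factors lie in the unipotent radicals of the two opposite maximal parabolic subgroups attached to $s$, and $g_1$ and $g_2$ normalise these radicals. So $g\in N^-TN^+$ if and only if $g_1\alpha_s^\vee(z)g_2\in N^-TN^+$. Moving $\alpha_s^\vee(z)$ to the right merely rescales the coordinates of $g_2$ by powers of $z$. This proves (1).

For (2), the first row of $b(z_1)\cdots b(z_n)$ is $(F_n,-F_{n-1})$, where $F_n=z_nF_{n-1}-F_{n-2}$. Consecutive $F_n$ have no common zero. The complement $\{F_n=0\}$ of $Y(s^n)$ in $\A^n$ is therefore isomorphic to $\{F_{n-1}\neq0\}=Y(s^{n-1})$. The Gysin sequence yields $H^k(Y(s^n))\cong H^{k-1}(Y(s^{n-1}))(-1)$ for $k\geq1$, and we conclude by induction.
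\end{proof}

\subsection{The blocks in the list are diagonal}
The first proposition is known for regular blocks (see \cite{DM,KM}).

\begin{prop}
\label{prop:small}
Every type of rank at most two is diagonal, and so is the regular type $A_3$.
\end{prop}

\begin{proof}
In rank at most two, all nonzero Kazhdan--Lusztig polynomials are equal to one. By \eqref{eq:kl}, the space $\Hom_A(P_\kappa,\Delta_\mu)$ is then concentrated in degree $\ell(\mu,\kappa)$. By graded BGG reciprocity, the coefficient of $[\Delta_\kappa]$ in $[P_\nu]$ is a multiple of $v^{\ell(\kappa,\nu)}$, and the inverse matrix has the same shape. No cancellation occurs in a linear resolution. Hence $P_\kappa\langle i\rangle$ appears in the $i$th term of the minimal resolution of $\Delta_\nu$ only if $i=\ell(\kappa,\nu)$. A map from this summand to $\Delta_\mu$ has degree $\ell(\mu,\kappa)-i=\ell(\mu,\nu)-2i$, so it has defect zero.

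Consider now a regular block and a nonempty $Z=Z(\mu,\nu)$ of dimension $\ell$. By \eqref{eq:sheaves}, $H^\ell(Z)$ is dual to a space of homomorphisms between standard sheaves on the full flag variety. These correspond to Verma modules, so $\dim H^\ell(Z)\leq1$. The constant term of $r(\mu,\nu)$ is $\pm1$ and $Z$ is affine, so $H^\ell(Z)$ has weight $2\ell$.

Suppose that $Z$ is not diagonal. Then the space $M$ in Lemma \ref{lem:input} contains a class of defect $j\geq1$. This class has $i\geq1$, by part (1) of the same lemma, so its degree $i+2j$ is at least $3$. Its product with the generator of $H^1(\Gm)$ has positive defect and degree at least $4$. That degree must be smaller than $\ell$. Hence $\ell\geq5$.

In type $A_3$, this leaves the intervals $[e,w_0]$, $[e,w_0s]$ and $[s,w_0]$ with $s\in S$. Translation by $w_0$ identifies the varieties of the last two. Up to the diagram automorphism, we have to treat the words $121321$, $12132$ and $13213$. Using Lemma \ref{lem:words}(1) and braid relations, and discarding factors $\Gm$, we reduce them as follows:
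\begin{gather*}
121321\rightsquigarrow12121=11211\rightsquigarrow1111,\qquad
12132\rightsquigarrow1212=1121\rightsquigarrow111,\\
13213\rightsquigarrow1313=1133.
\end{gather*}
Since $Y(1133)\cong Y(11)\times Y(33)$, all three varieties are diagonal by Lemma \ref{lem:words}(2).
\end{proof}

\begin{prop}
\label{prop:families}
The types $(A_n,\{1\})$, $(B_n,\{1\})$ and $(A_n,\{1,2\})$ are diagonal.
\end{prop}

\begin{proof}
Call a variety \emph{elementary} if it is empty or the product of a torus and an affine space. Let $O(i,k)$ be the variety of lines spanned by a vector whose first nonzero coordinate is in position $i$ and whose last is in position $k$. It is elementary. For the first two types, take $G=SL_{n+1}$ and $G=Sp_{2n}$, respectively. The flag variety is a projective space, and the open Richardson varieties are the $O(i,k)$.

For the third type, the flag variety consists of flags $V_1\subset V_2\subset\C^{n+1}$ with $\dim V_m=m$. An open Richardson variety $Z$ is specified by indices $i_1\neq i_2$ and $k_1\neq k_2$. The conditions are that $V_1=\C v$ lies in $O(i_1,k_1)$, that the first nonzero positions of the vectors in $V_2$ form the set $\{i_1,i_2\}$, and that their last nonzero positions form the set $\{k_1,k_2\}$.

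If $k_1<k_2$, let $\C v'$ be the unique line in $V_2$ with $v'_{i_1}=0$. It lies in $O(i_2,k_2)$, and
\[
Z\cong O(i_1,k_1)\times\{\C v'\in O(i_2,k_2)\mid v'_{i_1}=0\}
\]
is elementary. The case $i_1>i_2$ is symmetric.

Assume that $i_1<i_2$ and $k_2<k_1$, and normalise $v$ by $v_{k_1}=1$. There is a unique $v'\in V_2$ with last nonzero coordinate $v'_{k_2}=1$. There is also a unique scalar $c$ such that $v'-cv$ starts in position $i_2$. Thus $Z$ is the variety of triples $(v,v',c)$ with
\[
v'_m=cv_m\quad\text{for }m<i_2,\qquad v'_{i_2}\neq cv_{i_2}.
\]
If $i_2<k_2$, we may use $v'_{i_2}-cv_{i_2}$ as an invertible coordinate, and $Z$ is elementary. If $i_2>k_2$, then $c$ and $v'$ are determined by $v$. The conditions on $v$ are that $v_{k_2}v_{i_2}\neq0$ and that $v_m=0$ for $k_2<m<i_2$, so $Z$ is again elementary. If $i_2=k_2$, then $v'$ is determined by $c$ and $v$, and the only condition is $cv_{i_2}\neq1$. In this case $Z$ is the product of an elementary variety and $\{xy\neq1\}\cong Y(ss)$, which is diagonal.
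\end{proof}

\subsection{Minimal blocks which are not diagonal}
For singular blocks, it suffices to look at the signs in \eqref{eq:betti}.

\begin{prop}
\label{prop:singular}
The following types are not diagonal: $(A_3,\{2\})$, $(A_3,\{1,3\})$, $(A_4,\{1,2,3\})$, and $(B_3,K)$ for $K=\{2\}$, $\{3\}$, $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$.
\end{prop}

\begin{proof}
We write weights as strings of coordinates, with a bar for a minus sign. In type $B_3$, the reflections $s_1$ and $s_2$ swap neighbouring coordinates and $s_3$ changes the sign of the last one. Put $u=q-1$. In each row of the following table, the third case of \eqref{eq:recursion} applies to the given $s$.
\[
\begin{array}{ccccccc}
W&K&\mu&\nu&s&r(\mu,s\nu)&r(s\mu,s\nu)\\\hline
A_3&\{2\}&1100&0011&s_2&q^2u&u^2\\
B_3&\{2\}&110&0\bar11&s_2&q^2u&u^2\\
B_3&\{3\}&11\bar1&\bar1\bar11&s_2&q^2u&u^2\\
A_3&\{1,3\}&2110&0112&s_3&q^2u^2&u^3+qu\\
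B_3&\{1,3\}&211&\bar11\bar2&s_3&q^2u^2&u^3+qu\\
B_3&\{1,2\}&201&\bar10\bar2&s_3&q^2u^2&u^3+qu\\
B_3&\{2,3\}&221&\bar2\bar21&s_2&q^4u^2&q^2(u^3+qu)
\end{array}
\]
The last two columns come from \eqref{eq:recursion}. Row by row, the entries $r(\mu,s\nu)$ are
\begin{align*}
r(1100,0101)&=q^2\,r(1100,1010)=q^2u,\\
r(110,01\bar1)&=q^2\,r(110,101)=q^2u,\\
r(11\bar1,\bar11\bar1)&=q\,r(11\bar1,1\bar1\bar1)=q\,r(111,1\bar11)=q^2u,\\
r(2110,0121)&=q\,r(2110,0211)=qu\,r(2110,2011)=q^2u^2,\\
r(211,\bar112)&=q\,r(211,\bar121)=qu\,r(211,2\bar11)=q^2u^2,\\
r(201,\bar102)&=r(210,\bar120)=u\,r(210,2\bar10)=q^2u^2,\\
r(221,\bar21\bar2)&=qu\,r(221,1\bar22)+q^2\,r(22\bar1,1\bar22)=qu\cdot q^2u^2+q^2\cdot qu^2=q^4u^2.
\end{align*}
For the entries $r(s\mu,s\nu)$, apply $s_1$. In the first three rows this gives $u\cdot u+q\cdot0$. In the remaining rows it gives
\begin{align*}
r(2101,0121)&=u\,r(2101,1021)+q\,r(1201,1021)=u\cdot u^2+q\cdot u,\\
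r(21\bar1,\bar112)&=u\,r(21\bar1,1\bar12)+q\,r(12\bar1,1\bar12)=u\cdot u^2+q\cdot u,\\
r(20\bar1,\bar102)&=u\,r(20\bar1,0\bar12)+q\,r(02\bar1,0\bar12)=u\cdot u^2+q\cdot u,\\
r(212,\bar21\bar2)&=u\,r(212,1\bar2\bar2)+q\,r(122,1\bar2\bar2)=u\cdot q^2u^2+q\cdot q^2u.
\end{align*}
Thus $r(\mu,\nu)=q^4-q^3-q^2+q$ in the first three rows. In the other rows it is a power of $q$ times
\[
u(q^4-q^3+q)=q^5-2q^4+q^3+q^2-q.
\]
Both sign patterns contradict \eqref{eq:betti}.

For $(A_4,\{1,2,3\})$, take $\mu=32100$ and $\nu=00123$. Then $Z(\mu,\nu)$ consists of the $5\times3$ matrices whose top $3\times3$ block is lower unitriangular and whose bottom left minors of sizes $1$, $2$ and $3$ are nonzero. Write the last three rows as
\[
\begin{pmatrix}x&1\\M&y\end{pmatrix},
\]
with $M$ of size $2\times2$. The first two conditions concern only $M$ and contribute $q^2u^2$. The third reads $xM^{-1}y\neq1$ and contributes $q^4-q^3+q$. One further entry is free. Hence
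\[
r(\mu,\nu)=q^3u^2(q^4-q^3+q)=q^9-3q^8+3q^7-2q^5+q^4,
\]
which again contradicts \eqref{eq:betti}.
\end{proof}

For regular blocks we bound a Betti number from below instead. The variety in the next lemma is a cluster variety of type $D_4$ (with one weighted edge in the symplectic case), and $\Omega$ is its usual logarithmic two-form. The cohomology of cluster varieties is studied by means of this form in \cite{LS}.

\begin{lem}
\label{lem:star}
Let $G$ be $SL_3$ or $Sp_4$, with simple reflections $s$ and $t$. In the second case, let $t$ correspond to the long simple root. Then $Y(stssts)$ is not diagonal.
\end{lem}

\begin{proof}
Put $m=1$ for $SL_3$ and $m=2$ for $Sp_4$. In the natural representation we may take $\varphi_s(g)=\diag(g,1)$ and $\varphi_t(g)=\diag(1,g)$ for $m=1$. For $m=2$ we may take $\varphi_s(g)=\diag(g,g)$ and $\varphi_t(g)=\diag(1,g,1)$. In both cases, $N^-TN^+$ is defined by the nonvanishing of the leading minors of sizes one and two.

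We first choose convenient coordinates on $Y=Y(stssts)$. Set $x_0=z_3z_4-1$. The top left $2\times2$ block of $b_t(z_2)b_s(z_3)b_s(z_4)b_t(z_5)$ is
\[
M=\begin{pmatrix}x_0&-z_3z_5\\z_2z_4&-z_2z_5-x_0^{m-1}\end{pmatrix},\qquad f_2:=\det M=z_2z_5-x_0^m.
\]
So $Y$ is defined by $f_2\neq0$ and $f:=(z_1,-1)M(z_6,1)^T\neq0$. On $Y$, the vector $y=f^{-1}M(z_6,1)^T$ has the form $(c,z_1c-1)^T$. Its determinant with the first column of $M$ is
\[
f_1:=c(z_1x_0-z_2z_4)-x_0=f_2/f.
\]
Conversely, let $z_1,\dots,z_5,c$ satisfy $f_1f_2\neq0$. Then $(f_2/f_1)M^{-1}y$ has second coordinate $1$, and its first coordinate recovers $z_6$. Therefore
\[
Y\cong\{(z_1,\dots,z_5,c)\in\A^6\mid f_1f_2\neq0\}.
\]

Put $x_1=c$, $x_2=z_2$ and $x_3=z_4$. The open set $\mathbb T\subseteq Y$ on which $x_0x_1x_2x_3\neq0$ is a torus with coordinates $x_0,x_1,x_2,x_3,f_1,f_2$. On the four irreducible divisors in its complement, we have
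\begin{equation}
\label{eq:divisors}
\begin{aligned}
x_0=0&\ \Rightarrow\ f_1=-x_1x_2x_3,&\qquad x_1=0&\ \Rightarrow\ f_1=-x_0,\\
x_2=0&\ \Rightarrow\ f_2=-x_0^m,&\qquad x_3=0&\ \Rightarrow\ x_0=-1.
\end{aligned}
\end{equation}
The locus $x_0=0$ is isomorphic to $\A^1\times\Gm^4$. On the locus $x_0\neq0$, stratify according to which of $x_1$, $x_2$, $x_3$ vanish. The vanishing of each one replaces two torus coordinates by one free coordinate, namely $z_1$, $z_5$ or $z_3$. Hence
\[
[Y]=\big((q-1)^2+q\big)^3+q(q-1)^4=q^6-2q^5+2q^4-q^3+2q^2-2q+1.
\]
If $Y$ were diagonal, \eqref{eq:betti} would give $\dim H^3(Y)=1$.

Let $\xi_k=d\log x_k$ and $\theta_k=d\log f_k$, and consider the closed form
\[
\Omega=(\xi_0-\theta_1)\wedge\xi_1+\big(\xi_0-\tfrac1m\theta_2\big)\wedge\xi_2+\xi_0\wedge\xi_3-\xi_0\wedge\theta_1.
\]
It has at most logarithmic poles along the four divisors. Up to sign, its residues along $x_0=0$, $x_1=0$, $x_2=0$ and $x_3=0$ are the restrictions of
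\[
\xi_1+\xi_2+\xi_3-\theta_1,\qquad\xi_0-\theta_1,\qquad\xi_0-\tfrac1m\theta_2,\qquad\xi_0,
\]
respectively. These vanish by \eqref{eq:divisors}. So $\Omega$ is regular in codimension one, and hence on the smooth variety $Y$.

The forms $\Omega\wedge\theta_1$ and $\Omega\wedge\theta_2$ are closed and regular on $Y$. Their classes in the exterior algebra $H^*(\mathbb T)$ are linearly independent, as the coefficients of $\xi_0\wedge\xi_3\wedge\theta_1$ and $\xi_0\wedge\xi_3\wedge\theta_2$ show. Thus $\dim H^3(Y)\geq2$, and $Y$ is not diagonal.
\end{proof}

\begin{cor}
\label{cor:regular}
The regular types $A_4$, $B_3$ and $D_4$ are not diagonal.
\end{cor}

\begin{proof}
Take $G=SL_5$, $Sp_6$ and $\mathrm{Spin}_8$, and give the central node of $D_4$ the label $2$. Consider the words
\[
23214232,\qquad 2321232,\qquad 21324212,
\]
respectively. The first represents the permutation $45312$, of length $8$. The second represents the reflection in $e_1+e_2$, of length $7$. For the third, the associated sequence of roots is
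\[
\alpha_2,\ \ \alpha_{12},\ \ \alpha_{23},\ \ \alpha_{123},\ \ \alpha_2+\alpha_{1234},\ \ \alpha_{24},\ \ \alpha_{234},\ \ \alpha_3,
\]
where $\alpha_{12}=\alpha_1+\alpha_2$ and so on; all of these are positive. The three words are therefore reduced. Deleting the letters which occur only once leaves $stssts$ in each case. By Lemmas \ref{lem:words} and \ref{lem:star}, the corresponding open Richardson varieties are not diagonal.
\end{proof}

\subsection{Determining all the diagonal blocks}

\begin{thm}
\label{thm:classification}
An irreducible type $(W,K)$ is diagonal if and only if it appears in the list of Theorem \ref{thm:b}. Consequently, a block satisfies the conditions in Theorem \ref{thm:equivalence} if and only if all irreducible components of its type appear in that list.
\end{thm}

\begin{proof}
If $K=\emptyset$, the flag variety is a point. The other types in the list are diagonal by Propositions \ref{prop:small} and \ref{prop:families}, together with the diagram automorphism of $A_n$.

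Conversely, let $(W,K)$ be diagonal, irreducible and of rank at least three, with $K\neq\emptyset$. We repeatedly apply Lemma \ref{lem:levi}.

\emph{Type $A_n$.} Regard $\lambda$ as a multiset of $n+1$ numbers. Let $(m_1,\dots,m_k)$ be the multiplicities of its values, taken in decreasing order of the values. By Lemma \ref{lem:levi}, every submultiset also has diagonal type. Proposition \ref{prop:singular} and Corollary \ref{cor:regular} thus exclude submultisets with multiplicities
\[
(2,2),\qquad(1,2,1),\qquad(1,1,1,2),\qquad(2,1,1,1),\qquad(1,1,1,1,1).
\]
If all multiplicities are equal to one, then $k\leq4$. Otherwise exactly one multiplicity exceeds one, it is $m_1$ or $m_k$, and $k\leq3$. These are the cases (2) and (4) in the list.

\emph{Types $B_n$ and $F_4$.} By Proposition \ref{prop:singular} and Corollary \ref{cor:regular}, a weight of diagonal type in $B_3$ has at most one nonzero coordinate. In the usual coordinates, $W$ contains all signed permutations, and the signed permutations of the last three coordinates form a standard parabolic subgroup of type $B_3$. Hence no element of $W\lambda$ has two nonzero coordinates. In type $B_n$ this means that $K=\{1\}$. In type $F_4$ it is impossible, since $(a,0,0,0)$ is conjugate to $\frac a2(1,1,1,1)$.

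\emph{Types $D_n$ and $E_n$.} The orbit $W\lambda$ spans the reflection representation. So one of its elements restricts nontrivially to a standard parabolic subgroup of type $D_4$, and we may assume that $W$ has type $D_4$. Take the simple roots $e_1-e_2$, $e_2-e_3$, $e_3-e_4$ and $e_3+e_4$. The case $K=S$ is excluded by Corollary \ref{cor:regular}.

Suppose that $2\in K\neq S$. By triality we may assume that $4\notin K$, so that $\lambda=(a,b,c,-c)$ with $a\geq b>c\geq0$. The conjugate $(a,c,c,-b)$ restricts to the type $(A_3,\{1,3\})$.

Suppose that $2\notin K$. If $K$ contains two outer nodes, then $\lambda$ itself restricts to $(A_3,\{1,3\})$. Otherwise, by triality, we may take $\lambda=(1,1,1,1)$, and the conjugate $(1,1,-1,-1)$ restricts to $(A_3,\{2\})$. Each case contradicts Proposition \ref{prop:singular}.
\end{proof}

\section{Parabolic Verma modules}
\label{sec:parabolic}

The argument of Section \ref{sec:cartan} does not apply directly to parabolic category $\OO$, because homomorphisms between parabolic Verma modules may have positive defect. We use Koszul duality instead. This requires a comparison between graded and ungraded formality, for which we give a proof in the case at hand.

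\begin{lem}
\label{lem:gradedformal}
Let $A$ be a graded quasihereditary algebra with graded standard modules. Choose a minimal model $(E,m)$ which preserves internal degrees. If $E$ is formal, then there is an $A_\infty$-isomorphism from $(E,m)$ to $(E,m_2)$ which preserves internal degrees.
\end{lem}

\begin{proof}
The algebra $E$ is finite-dimensional, and composable sequences of extensions between distinct standard modules have bounded length. A strictly unital $A_\infty$-morphism over $\LL$ is therefore given by finitely many multilinear maps. The families $(f_n)$ with $f_1=\mathrm{id}$ form a unipotent algebraic group, which acts on the minimal $A_\infty$-structures on $E$.

Let $\mathcal F$ be the set of elements of this group which carry $(E,m)$ to $(E,m_2)$. By formality, there is an $A_\infty$-isomorphism between these two structures. Composing it with the inverse of its linear part, we see that $\mathcal F$ is nonempty. Thus $\mathcal F$ is a coset of a closed subgroup of a unipotent group, and so it is isomorphic to an affine space. The internal grading defines an action of $\Gm$ on $\mathcal F$. Since $\mathcal F$ has Euler characteristic one, this action has a fixed point. A fixed point is an isomorphism of the required kind.
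\end{proof}

\begin{thm}
\label{thm:parabolic}
Let $\mathfrak p$ and $(W,K)$ be as in Theorem \ref{thm:c}. The extension algebra $E^{\mathfrak p}$ of the parabolic Verma modules in the principal block of $\OO^{\mathfrak p}$ is formal if and only if $(W,K)$ is diagonal.
\end{thm}

\begin{proof}
The principal block of $\OO^{\mathfrak p}$ is Koszul dual to a block of $\OO$ of type $(W,K)$, up to a diagram automorphism (\cite[Theorem 1.1.3]{BGS}). The duality between the graded derived categories is induced by a complex of bimodules, and it matches the standard modules on the two sides (\cite[§§2.12, 3.11]{BGS}). Up to passing to the opposite algebra, a graded minimal model of $E^{\mathfrak p}$ is therefore obtained from one of $E$ by moving the elements of degree $i$ and internal degree $d$ to degree $i+d$.

Recall that $d$ has the parity of $\ell(\mu,\nu)$. The regrading can thus be carried out in two steps. First, shift each object $\Delta_\mu$ by its length. Then add to the cohomological degree the even integer $d-\ell(\mu,\nu)$, which is additive under composition. Neither step affects the existence of a degree-preserving $A_\infty$-isomorphism to a model without higher multiplications. By Lemma \ref{lem:gradedformal}, applied on both sides, $E^{\mathfrak p}$ is formal if and only if $E$ is. The result now follows from Theorem \ref{thm:equivalence}.
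\end{proof}

Together with Theorem \ref{thm:classification}, this proves Theorem \ref{thm:c}.

\begin{ex}
The algebra studied in \cite{KS} corresponds to the type $(A_{m+n-1},\{m\})$ with $m,n\geq1$. It is formal if and only if $m=1$ or $n=1$, in agreement with \cite{KS,MS}. Among the irreducible Hermitian symmetric pairs, formality holds only for the projective spaces and the odd-dimensional quadrics.
\end{ex}

\end{document}
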